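\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Cospan}{\mathbf{Cospan}}
\newcommand{\GCob}{G\text{-}\mathbf{Cob}(n)}
\newcommand{\EAlg}{E_\infty\text{-}\mathbf{Alg}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
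\newcommand{\opp}{\mathrm{opp}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Equivariant Hochschild Field Theories from Open Covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent M\"uller and Woike showed that higher Hochschild chains with coefficients in an $E_\infty$-algebra with $G$-action form an equivariant topological field theory valued in cospans of $E_\infty$-algebras. We give a short proof. The field theory is obtained by applying Hochschild chains to a strictly commuting diagram of open subsets of bordisms. Gluing and monoidality both follow from excision for two open sets, and no higher homotopy has to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction}

A $G$-equivariant topological field theory \cite{Tur} is an invariant of bordisms with principal $G$-bundles which respects gluing and disjoint union. In the homotopical version, these compatibilities hold coherently and in families of bordisms. M\"uller and Woike \cite{MW} defined this version and built a class of examples from higher Hochschild homology \cite{Pir,GTZ}. Their invariant $\int_\varphi A$ depends on a map $\varphi:X\to BG$ and an $E_\infty$-algebra $A$ with $G$-action.

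It is easy to say what the field theory should do to a single bordism: restrict the bundle to the two ends and take Hochschild chains of the resulting cospan. The difficulty lies in the coherence. It has been approached in the following ways:
\begin{itemize}
\item In \cite[Section~3.3]{MW}, each family of bordisms over a simplex is straightened. Straightening commutes with base change only up to coherent homotopy, so the bordism category is then resolved by a bar construction. Monoidality requires further homotopies, and excision rests on a Reedy cofibrancy argument for $E_\infty$-algebras.

\item Calaque, Haugseng and Scheimbauer \cite[Chapter~4]{CHS} construct a symmetric monoidal functor from unoriented bordisms to iterated cospans of spaces. This is the closest work to ours. It is fully extended, but has no $G$-bundles. As we recall the construction, it cuts bordisms into compact pieces, maps to a strict model for cospans in a model category, and obtains monoidality from a tower of deloopings. For precursors without higher coherence see \cite{Gra,Cal}.

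\item One can appeal to the cobordism hypothesis \cite{Lur}. The sketch in \cite{MW} does so under an assumption on $\operatorname{SO}(n)$-fixed point structures.
\end{itemize}

We give a direct proof of the main theorem of \cite{MW}.
\\[2ex]
\noindent\textbf{Theorem~\ref{thmmain}.} {\itshape Let $G$ be a group, $A$ an $E_\infty$-algebra with $G$-action in chain complexes over a field, and $n\ge1$. Then $\int_?A$ extends naturally to a symmetric monoidal $(\infty,1)$-functor}
\[
Z_A:\GCob\longrightarrow\Cospan(\EAlg).
\]

The proof rests on one observation. A simplex of the bordism category consists of disjoint manifolds $M_1,\dots,M_m$ with a height function $t$ and intervals $(a_i,b_i)$. All the pieces that we need are the \emph{open} subsets
\[
U(S,i,j)=\bigcup_{r\in S}M_r\cap\{a_i<t<b_j\},\qquad S\subset\{1,\dots,m\},\quad i\le j.
\]
Composition and tensor product merely relabel these sets, and the target can be indexed by the same labels $(S,i,j)$. Compatibility with both operations is therefore an equality of ordinary functors. Since the pieces are open, gluing and disjoint union are two instances of one Mayer--Vietoris square. Thus we need no straightening, no cofibrancy argument, no rectification of cospans and no delooping.

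The individual tools are not new. Indexing sums by subsets is due to Segal \cite[Section~2]{Seg}. Evaluation on preimages of open intervals is familiar from Scheimbauer's thesis \cite{Sch}. We handle families by evaluating on their total spaces, a device that we recall from \cite{CHS} in the form of barycentric subdivision. Our contribution is to combine these tools so that the coherence problem does not arise.

Apart from the definitions of source and target and the basics of quasi-categories, we quote three classical theorems: the Seifert--van Kampen theorem for homotopy types, Ehresmann's theorem, and the fact that a simplicial set is equivalent to its category of simplices. No lemma of \cite{MW} or \cite{CHS} is used. Like \cite{MW}, we treat the $(\infty,1)$-categorical theory and not the fully extended one.

\subparagraph{Conventions.}
An $\infty$-category is a quasi-category, and ordinary categories are identified with their nerves. We write $\cC^\simeq$ for the maximal Kan complex in $\cC$ and $\cS$ for the $\infty$-category of spaces. The slice $\Top/BG$ is an \emph{ordinary} category, whose morphisms are strictly commuting triangles. The category $\Gamma$ has as objects the pointed sets $\br m=\{*,1,\dots,m\}$ and as morphisms the pointed maps. Large categories are regarded as small in a larger universe.

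\section{Higher Hochschild homology and open covers}

Let $\EAlg$ be the $\infty$-category of $E_\infty$-algebras in chain complexes over a fixed field. It is cocomplete, and its coproduct is the tensor product. For $A\in\EAlg$, the tensoring $?\otimes A:\cS\to\EAlg$ preserves colimits.

\begin{definition}[{\cite[Section~2]{MW}}]
Let $G$ be a group acting on $A\in\EAlg$. The \emph{equivariant higher Hochschild chains} of a map $\varphi:X\to BG$ are given by the two-sided bar construction
\begin{equation}\label{eqHH}
\int_\varphi A:=\varphi^*EG\stackrel{\mathbb L}{\otimes}_GA=\colim_{[q]\in\Delta^\opp}\,(\varphi^*EG\times G^q)\otimes A .
\end{equation}
This defines a functor $\int_?A:\Top/BG\to\EAlg$.
\end{definition}

We will need only three properties of this functor. In stating them we suppress the maps to $BG$ from the notation.

\begin{definition}
Let $\cC$ be an $\infty$-category with finite colimits. A functor $H:\Top/BG\to\cC$ is \emph{excisive} if
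\begin{enumerate}[label=(H\arabic*)]
\item it sends weak homotopy equivalences of the underlying spaces to equivalences,
\item $H(\emptyset)$ is initial,
\item for any two open subsets $U,U'$ of a space over $BG$, the following square is a pushout:
\[
\begin{tikzcd}
H(U\cap U')\ar[r]\ar[d]&H(U')\ar[d]\\
H(U)\ar[r]&H(U\cup U').
\end{tikzcd}
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemexc}
The functor $\int_?A$ is excisive.
\end{lemma}

\begin{proof}
All three conditions are stable under colimits of functors. By \eqref{eqHH} it therefore suffices to treat $\varphi\mapsto(\varphi^*EG\times G^q)\otimes A$ for fixed $q$. This is a composite
\[
\Top/BG\longrightarrow\Top\longrightarrow\cS\xrightarrow{\ ?\otimes A\ }\EAlg .
\]
The first functor is base change along the covering $EG\times G^q\to BG$. It preserves weak equivalences, the empty space, open subsets, and their unions and intersections. The second functor takes homotopy types. It satisfies (H1) and (H2), and the statement that it satisfies (H3) is the Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA}. The third functor preserves colimits.
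\end{proof}

\section{Construction of the equivariant field theory}

We first recall the source and the target, each as a diagram of simplicial sets of shape $\Gamma\times\Delta^\opp$. We then write down a map between them.

\subsection{Families of $G$-cobordisms}

The following is the model of \cite[Section~3.1]{MW}, which is based on \cite{CS}. Let $|\Delta_\ell|=\{s\in\R^{\ell+1}\mid\sum s_\nu=1\}\cong\R^\ell$ be the affine simplex.

\begin{definition}\label{defB}
For $m,k\ge0$, an $\ell$-simplex $x$ of the simplicial set $\cB\br m_k$ consists of the following data.
\begin{itemize}
\item Smooth functions $a_0\le\dots\le a_k$ and $b_0\le\dots\le b_k$ on $|\Delta_\ell|$ with $a_i<b_i$. For $i\le j$ we put
\[
D_{ij}=\{(t,s)\in\R\times|\Delta_\ell|\mid a_i(s)<t<b_j(s)\}.
\]
\item Pairwise disjoint $(n+\ell)$-dimensional submanifolds $M_1,\dots,M_m$ of $V\times D_{0k}$, closed as subsets, for some finite-dimensional $V\subset\R^\infty$. We write $M$ for their union and $\pi=(t,p):M\to D_{0k}$ for the projection. We require that
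\begin{enumerate}[label=(B\arabic*)]
\item $\pi$ is proper,
\item $p:M\to|\Delta_\ell|$ is a submersion,
\item $\pi$ is a submersion over each $D_{ii}$.
\end{enumerate}
\item An $\operatorname{SO}(n)$-structure on $\ker dp$ and a map $\psi:M\to BG$.
\end{itemize}
There are three mutually commuting kinds of operators.
\begin{itemize}
\item For $g:[\ell']\to[\ell]$, the simplex $g^*x$ is the pullback of $x$ along $|g|:|\Delta_{\ell'}|\to|\Delta_\ell|$.
\item For $\theta:[k']\to[k]$, the simplex $\theta^*x$ has the functions $a_{\theta(i)},b_{\theta(i)}$, and its manifolds are the parts of the $M_r$ over $D_{\theta(0)\theta(k')}$.
\item For $\gamma:\br m\to\br{m'}$, the $r'$-th manifold of $\gamma_*x$ is $\bigcup_{\gamma(r)=r'}M_r$.
\end{itemize}
The symmetric monoidal $(\infty,1)$-category $\GCob$ is the $\Gamma$-object obtained by completing the Segal spaces $\cB\br m_\bullet$.
\end{definition}

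In \cite{MW} one takes a homotopy colimit over $V$. As it is filtered, it is computed by the union that we have used. One may also ask that $M$ be bounded, or that (B3) hold over closed intervals. Such extra conditions do not affect anything below.

The next lemma is a version of Ehresmann's theorem. It is known \cite[Remark~5.9]{CS}, but we include the proof.

\begin{lemma}\label{lemfam}
For every $\ell$-simplex of $\cB\br1_1$, the map $p:M\to|\Delta_\ell|$ is a trivial fibre bundle. Hence the map $|g|^*M\to M$ is a homotopy equivalence for every $g:[\ell']\to[\ell]$.
\end{lemma}

\begin{proof}
Identify $|\Delta_\ell|$ with $\R^\ell$, and put $u=(t-a_0)/(b_1-a_0)$ and $c_i=(a_i+b_i)/2$. The map $(u,p):M\to(0,1)\times\R^\ell$ is proper by (B1). The open sets
\[
O=\pi^{-1}(D_{00}\cup D_{11})\qquad\text{and}\qquad O'=\{c_0<t<c_1\}
\]
cover $M$. Lift each coordinate vector field of $\R^\ell$ along $p$. On $O'$ this is possible by (B2). On $O$ we can choose the lift to annihilate $u$, by (B3). A partition of unity gives global lifts $v_1,\dots,v_\ell$ which annihilate $u$ outside $O'$.

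Consider an integral curve of $v_\nu$ on a bounded time interval. Its image under $p$ lies in a compact set $L$. Choose $\varepsilon>0$ such that $[\varepsilon,1-\varepsilon]$ contains $u(O'\cap p^{-1}L)$ and the initial value of $u$. Along the curve, $u$ has derivative zero whenever it lies outside this interval, so it never leaves the interval. By properness the curve stays in a compact set. Thus $v_\nu$ has a global flow $\Phi^\nu$, and
\[
(y,s)\longmapsto\Phi^\ell_{s_\ell}\circ\dots\circ\Phi^1_{s_1}(y)
\]
is a diffeomorphism $p^{-1}(0)\times\R^\ell\to M$ over $\R^\ell$. It identifies $|g|^*M\to M$ with $\id\times|g|$.
\end{proof}

\subsection{Field theories with values in cospans}

\begin{definition}[{\cite[Section~3.2]{MW}}]
An $n$-dimensional \emph{homotopical equivariant topological field theory} is a symmetric monoidal $(\infty,1)$-functor out of $\GCob$.
\end{definition}

\begin{remark}\label{remzigzag}
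Let the target be a $\Gamma$-object $\cK$ in complete Segal spaces. Completion is left adjoint to the inclusion of complete Segal spaces \cite{Rez}, so a field theory is the same as a morphism $\cB\to\cK$ in $\Fun(\Gamma\times\Delta^\opp,\cS)$. In particular, a field theory is determined by a pair of strict natural transformations $\cB\leftarrow\cB'\to\cK$ whose left arrow is a levelwise weak equivalence. The functor in \cite{MW} is also defined on such a replacement of the source.
\end{remark}

We now describe the target. Let $\cC$ be an $\infty$-category with finite colimits. Let $\cI^k$ be the poset of pairs $(i,j)$ with $0\le i\le j\le k$, ordered by inclusion of the intervals $[i,j]$. A functor $F:\cI^k\to\cC$ is \emph{co-Cartesian} if for all $i\le i'\le j\le j'$ the canonical map
\[
F(i,j)\sqcup_{F(i',j)}F(i',j')\longrightarrow F(i,j')
\]
is an equivalence. By pasting of pushouts, this says that $F$ is left Kan extended from the pairs with $j-i\le1$. The co-Cartesian functors span a Kan complex $\Cospan(\cC)_k\subset\Fun(\cI^k,\cC)^\simeq$, and these form the complete Segal space $\Cospan(\cC)$ \cite[Corollary~8.5]{Hau}.

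The symmetric monoidal structure is induced by the coproduct of $\cC$. Its standard presentation as a $\Gamma$-object is the following; see \cite[Section~2]{Seg} and, dually, \cite[Section~2.4.1]{HA}. Let $\cP^m$ be the poset of subsets of $\{1,\dots,m\}$. Let $\cC\br m\subset\Fun(\cP^m,\cC)$ be the full subcategory of functors which send $\emptyset$ to an initial object and disjoint unions to coproducts. Evaluation on singletons is an equivalence $\cC\br m\simeq\cC^m$, and finite colimits in $\cC\br m$ are computed pointwise. A map $\gamma$ in $\Gamma$ acts by precomposition with $S\mapsto\gamma^{-1}S$. Spelling out $\Cospan(\cC\br m)$ gives:

\begin{definition}\label{defK}
The symmetric monoidal $(\infty,1)$-category $\Cospan(\cC)$ is the $\Gamma$-object $\cK$ for which
\[
\cK\br m_k\subset\Fun(\cP^m\times\cI^k,\cC)^\simeq
\]
is the full subcomplex on the functors $F$ such that
\begin{enumerate}[label=(K\arabic*)]
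\item $F(S,?,?)$ is co-Cartesian for every $S$,
\item $F(?,i,j)$ sends $\emptyset$ to an initial object and disjoint unions to coproducts, for all $i\le j$.
\end{enumerate}
A pair $(\gamma,\theta)$ acts by precomposition with $(S,i,j)\mapsto(\gamma^{-1}S,\theta(i),\theta(j))$.
\end{definition}

\begin{remark}
Every other construction of the monoidal structure that is natural in $\cC$, such as the one in \cite{Hau}, gives the same result. Indeed, finitely cocomplete $\infty$-categories and right exact functors form a semiadditive $\infty$-category. A product-preserving functor out of a semiadditive $\infty$-category, here $\Cospan$, lifts uniquely to commutative monoids \cite[Corollary~2.5]{GGN}.
\end{remark}

\subsection{Main Theorem}

\begin{theorem}\label{thmmain}
Let $G$ be a group, $A$ an $E_\infty$-algebra with $G$-action in chain complexes over a field, and $n\ge1$. Then $\int_?A$ extends to a symmetric monoidal $(\infty,1)$-functor
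\[
Z_A:\GCob\longrightarrow\Cospan(\EAlg),
\]
naturally with respect to equivalences of $A$. It sends an object $\varphi:\Sigma\to BG$ to $\int_\varphi A$, and a bordism $W:\Sigma_0\to\Sigma_1$ with $\psi:W\to BG$ to the cospan
\[
\int_{\psi|_{\Sigma_0}}A\longrightarrow\int_\psi A\longleftarrow\int_{\psi|_{\Sigma_1}}A .
\]
\end{theorem}

We recall one standard fact, define the diagram of open pieces, and then give the proof.

\subparagraph{The category of simplices.}
For a simplicial set $X$, let $\Delta/X$ be the category whose objects are the simplices of $X$ and whose morphisms are the arrows $g:g^*x\to x$ with $g$ in $\Delta$. There is a map of simplicial sets
\begin{equation}\label{eqlast}
\lambda:\Delta/X\longrightarrow X
\end{equation}
which sends each object to its last vertex, is strictly natural in $X$, and is a weak homotopy equivalence \cite[Theorem~18.9.3]{Hir}.

\subparagraph{The diagram of open pieces.}
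For a simplex $x$ of $\cB\br m_k$, of any dimension, and for $(S,i,j)\in\cP^m\times\cI^k$, put
\[
U_x(S,i,j):=\pi^{-1}(D_{ij})\cap\bigcup_{r\in S}M_r ,
\]
equipped with the restriction of $\psi$. The $M_r$ are closed, disjoint and finite in number, so this is an open subset of $M$. Enlarging $S$ or $[i,j]$ gives an inclusion. A morphism $g:g^*x\to x$ gives the map $U_{g^*x}(S,i,j)\to U_x(S,i,j)$ obtained by restricting $\id_{\R^\infty\times\R}\times|g|$. We thus have a functor of ordinary categories
\[
U:(\Delta/\cB\br m_k)\times\cP^m\times\cI^k\longrightarrow\Top/BG .
\]
By Definition~\ref{defB},
\begin{equation}\label{eqnat}
U_{\gamma_*\theta^*x}(S,i,j)=U_x\bigl(\gamma^{-1}S,\theta(i),\theta(j)\bigr).
\end{equation}
The two sides are the same subset of $\R^\infty\times\R\times|\Delta_\ell|$ with the same map to $BG$. On both sides, morphisms act by restrictions of $\id\times|g|$. Hence \eqref{eqnat} is an equality of functors.

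\begin{proof}[Proof (of Theorem~\ref{thmmain})]
Put $\cC=\EAlg$ and $H=\int_?A$, which is excisive by Lemma~\ref{lemexc}. The composite $H\circ U$ is adjoint to a map of simplicial sets
\[
z:\Delta/\cB\br m_k\longrightarrow\Fun(\cP^m\times\cI^k,\cC),\qquad x\longmapsto H\circ U_x .
\]
By \eqref{eqnat}, it is strictly natural in $\br m$ and $[k]$. We show that it lands in $\cK\br m_k$.

\emph{Vertices.} For $i\le i'\le j\le j'$ we have $a_i\le a_{i'}\le a_j<b_j\le b_{j'}$, and therefore
\[
U_x(S,i,j)\cap U_x(S,i',j')=U_x(S,i',j),\qquad
U_x(S,i,j)\cup U_x(S,i',j')=U_x(S,i,j').
\]
So (H3) gives (K1). Likewise, $U_x(?,i,j)$ sends $\emptyset$ to $\emptyset$ and disjoint unions to disjoint unions of open sets. So (H2) and (H3) give (K2).

\emph{Edges.} Fix $(S,i,j)$. Let $\gamma:\br m\to\br1$ satisfy $\gamma^{-1}(1)=S$, and let $\theta:[1]\to[k]$ have values $i,j$. By \eqref{eqnat}, $U_x(S,i,j)$ is the manifold underlying the simplex $\gamma_*\theta^*x$ of $\cB\br1_1$. By Lemma~\ref{lemfam}, every map $U_{g^*x}(S,i,j)\to U_x(S,i,j)$ is a homotopy equivalence. By (H1), $z$ sends each edge to a pointwise equivalence, and pointwise equivalences of functors are equivalences \cite[Section~3.5]{Cis}.

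Together with \eqref{eqlast}, we have obtained strict maps of $\Gamma\times\Delta^\opp$-diagrams
\begin{equation}\label{eqzigzag}
\cB\xleftarrow[\ \simeq\ ]{\lambda}\Delta/\cB\xrightarrow{\ z\ }\cK .
\end{equation}
By Remark~\ref{remzigzag}, they define a symmetric monoidal $(\infty,1)$-functor $Z_A$. It is natural in equivalences of $A$ because $H$ is functorial in $A$, while $U$ and $\lambda$ do not involve $A$.

It remains to read off the values. A vertex $x$ of $\cB\br1_k$ is an object of $\Delta/\cB\br1_k$ with $\lambda(x)=x$. Hence $Z_A(x)$ is the diagram $(i,j)\mapsto H(t^{-1}(a_i,b_j))$. The objects and bordisms represented by $x$ are $\Sigma_i=t^{-1}(c_i)$ and $W_{ij}=t^{-1}[c_i,c_j]$, where $c_i=(a_i+b_i)/2$. Over $(a_i,b_i)$ the map $t$ is a proper submersion, so it is a trivial bundle by Ehresmann's theorem. Thus $t^{-1}(a_i,b_j)$ is $W_{ij}$ with an external collar attached at each end, and it deformation retracts onto $W_{ij}$. The inclusions $W_{ij}\subset t^{-1}(a_i,b_j)$ are natural in $(i,j)$, so (H1) identifies $Z_A(x)$ with $(i,j)\mapsto\int_{\psi|_{W_{ij}}}A$. For $k=0$ and $k=1$ these are the asserted values.
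\end{proof}

\begin{remark}
The zigzag \eqref{eqzigzag} also describes the action of diffeomorphisms and of homotopies of maps to $BG$. For an edge $e$ of $\cB\br1_k$ from $x_0$ to $x_1$, the map $\lambda$ sends $x_0\to e\leftarrow x_1$ to $e$ followed by a degenerate edge. So $Z_A(e)$ is the equivalence
\[
H\circ U_{x_0}\xrightarrow{\ \simeq\ }H\circ U_e\xleftarrow{\ \simeq\ }H\circ U_{x_1}
\]
induced by including the two fibres into the total space of the family.
\end{remark}

\subsection{Examples}

\begin{example}[The circle]
Let $\varphi:\mathbb S^1\to BG$ have holonomy $g$. Cover the circle by two open arcs, and trivialize the bundle over them so that the two transition functions are $g$ and $1$. Since the value of $\int_?A$ on a point is $A$, Lemma~\ref{lemexc} exhibits $\int_\varphi A$ as the pushout of
\[
A\xleftarrow{\ \mu\ }A\otimes A\xrightarrow{\ \mu\circ(g\otimes\id)\ }A ,
\]
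where $\mu$ is the multiplication. This is the $g$-twisted Hochschild complex found in \cite[Section~3.4]{MW}.
\end{example}

\begin{example}[Other targets and coefficients]
The proof of Theorem~\ref{thmmain} uses only that $H$ is excisive, and it uses no property of the space $BG$. Let $Y$ be any space and $A:Y\to\cC$ a local system with values in a cocomplete $\infty$-category. Then
\[
(\varphi:X\to Y)\longmapsto\colim_X\,(A\circ\varphi)
\]
preserves colimits as a functor $\cS_{/Y}\to\cC$, so it is excisive by the Seifert--van Kampen theorem. The same proof gives a field theory on bordisms with maps to $Y$, valued in $\Cospan(\cC)$. This covers topological groups, homotopy coherent actions, and $E_\infty$-algebras over an arbitrary commutative ring spectrum.
\end{example}

\end{document}
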